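\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title[Blowup for the critical shadow Gierer--Meinhardt equation]
{Blowup solutions for the critical shadow Gierer--Meinhardt equation
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal heat equation obtained as the shadow limit of a singular
Gierer--Meinhardt system, in the critical regime $r/(p-1)=N/2$. Duong, Ghoul, Kavallaris
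and Zaag constructed a solution whose blowup speed carries a logarithmic correction. We give a
short proof of their theorem, in the original variables and with no spectral analysis. The
maximum principle keeps the Hessian of $u^{1-p}$ between two explicit barriers, and the speed
and the profiles follow by integration. The proof covers all $p>1$ and all $0<\gamma<2/N$,
instead of $p\ge3$ and $\gamma$ small. It also restores a factor $|\mathbb S^{N-1}|$ that is
missing from one constant in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive solutions of the nonlocal problem
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
\partial_t u&=\Delta u-u+\theta(t)u^p&&\text{in }\Omega\times(0,T),\\
\partial_n u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\qquad\quad
\theta(t)=\Big(\frac1{|\Omega|}\int_\Omega u^r\,dx\Big)^{-\gamma},
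\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $p>1$ and $r,\gamma>0$. It describes the
activator in a Gierer--Meinhardt system whose inhibitor diffuses infinitely fast. Conditions for
global existence and for blowup were given by Kavallaris and Suzuki \cite{KS}.

\medskip
We first recall what is known for the local equation $\partial_tu=\Delta u+u^p$. Bricmont and
Kupiainen \cite{BK} and Merle and Zaag \cite{MZ1,MZ2} constructed solutions with a profile in the
variable $x/\sqrt{(T-t)|\ln(T-t)|}$. They linearize in similarity variables, split the error along
the spectrum of the linearized operator, and control the unstable modes by a topological argument.
Bressan \cite{Br} had earlier obtained stable patterns of this kind for the nonlinearity $e^u$.
More recently, Hou, Nguyen and Wang \cite{HNW} replaced the spectral analysis by vanishing
conditions at the maximum and singularly weighted $H^k$ estimates; see also \cite{CHNW}. For radially
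decreasing solutions, Souplet \cite{So1,So2} derived sharp upper bounds on the profiles from the
maximum principle, refining the method of Friedman and McLeod \cite{FM}.

\medskip
For \eqref{eq:u}, the spectral method was carried out by Duong, Kavallaris and Zaag \cite{DKZ} when
$r/(p-1)<N/2$. In that case $\theta$ has a positive limit. Duong, Ghoul, Kavallaris and Zaag
\cite{DGKZ} then treated the critical case, where $\theta\to0$ and the blowup speed changes, for
$p\ge3$ and $\gamma$ small. To our knowledge, theirs is the only earlier proof of this result. We
prove it here in the following stronger form. Throughout, $\omega=|\mathbb S^{N-1}|$ is the area of
the unit sphere, with $\omega=2$ if $N=1$.

\begin{theorem}\label{thm}
Let $\Omega\subset\R^N$ be a smooth bounded domain with $0\in\Omega$, and assume that
\[
p>1,\qquad \frac r{p-1}=\frac N2,\qquad 0<\gamma<\frac2N .
\]
Define
\[
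\beta=\frac{\gamma(1+\frac N2)}{1-\frac{\gamma N}2},\quad
\nu=\frac\beta{p-1},\quad
b=\frac{(p-1)^2}{4p}(1+\beta),\quad
\theta_\infty=\bigg(\frac{2b^{N/2}|\Omega|(1+\frac N2)}{\omega\,(1-\frac{\gamma N}2)}
\bigg)^{\frac{\gamma}{1-\gamma N/2}} .
\]
There is a smooth $u_0>0$ for which the solution of \eqref{eq:u} blows up at a time $T\in(0,1)$, has
the origin as its only blowup point, and satisfies the following.
\begin{itemize}
\item[$(i)$] \textbf{The nonlocal term.} As $t\to T$,
\[
\theta(t)=\theta_\infty|\ln(T-t)|^{-\beta}\big(1+O(|\ln(T-t)|^{-1/2})\big).
\]
\item[$(ii)$] \textbf{The intermediate profile.} With $\varphi_0(z)=(p-1+b|z|^2)^{-\frac1{p-1}}$,
for every $t\in(0,T)$,
\[
\bigg\|\frac{(T-t)^{\frac1{p-1}}}{|\ln(T-t)|^{\nu}}\,u(\cdot,t)
-\theta_\infty^{-\frac1{p-1}}\varphi_0\bigg(\frac{\cdot}{\sqrt{(T-t)|\ln(T-t)|}}\bigg)
\bigg\|_{L^\infty(\Omega)}\le\frac C{1+\sqrt{|\ln(T-t)|}} .
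\]
\item[$(iii)$] \textbf{The final profile.} As $t\to T$, $u(\cdot,t)$ converges in
$C^2_{\rm loc}(\Omega\setminus\{0\})$ to a function $u^*$, and
\[
u^*(x)=\theta_\infty^{-\frac1{p-1}}\bigg[\frac b2\,\frac{|x|^2}{|\ln|x||}\bigg]^{-\frac1{p-1}}
\big[2|\ln|x||\big]^{\nu}\big(1+O(|\ln|x||^{-1/2})\big)\quad\text{as }x\to0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}[On the constant $\theta_\infty$]\label{rem:const}
In \cite[Theorem 1.1]{DGKZ}, $\theta_\infty$ is printed without $\omega$. This factor is lost in
Section 2.2 of that paper, when $\int_\Omega u^{p-1+r}$ is written in polar coordinates. The
correction is necessary: Appendix \ref{app:const} shows that no solution satisfies $(i)$ and $(ii)$
with the printed value when $\omega>1$, for instance when $N=1,2,3$. Apart from this factor,
Theorem \ref{thm} contains the statement of \cite{DGKZ}.
\end{remark}

\begin{remark}[On the method]
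The proof rests on one estimate. In a fixed ball, the function $v=u^{1-p}$ satisfies
\begin{equation}\label{eq:key}
h\,\Id\le\nabla^2v\le h\Big(1+h^\sigma\Big(\frac v{\min v}\Big)^{\alpha}\Big)\Id ,
\qquad\text{where}\quad h'(t)=-\frac{2p}{p-1}\,\frac{h^2}{\min v},
\end{equation}
and $\sigma,\alpha>0$ are explicit. This estimate involves neither the blowup time nor the blowup
point, so there are no unstable modes to control. It holds across the whole ball, so no intermediate
region is needed. There is a single small parameter, $h(0)$. We use only local well-posedness, the
maximum principle, interior parabolic estimates and Brouwer's theorem, the last merely to move the
blowup point to the origin.

Several ingredients are classical. Changes of unknown such as $u\mapsto u^{1-p}$ are standard in
blowup theory; see for instance \cite{GV}. The maximum principle for a Hessian, tested on a null
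eigenvector, is Hamilton's \cite{H1,H2}. Reading the dynamics from the second-order Taylor polynomial
at the maximum of $u$ is the point of view of \cite{HNW,CHNW}, and reaching sharp profiles by the
maximum principle is that of \cite{So1,So2}. Differentiating $\int u^r$ to find $\theta$ comes from
\cite{DGKZ}. We have not found the barriers \eqref{eq:key} in the literature.
\end{remark}

\begin{remark}[Stability]
The analysis of a given solution uses its initial data only through Proposition \ref{prop:data}. The
conclusions of that proposition persist, up to a small shift of the minimum point, under small
$C^3(\bar\Omega)$ perturbations that respect the boundary condition. Such perturbed data therefore
also give $(i)$--$(iii)$, around a nearby blowup point.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section \ref{sec:formal} derives the blowup law formally, and Section \ref{sec:form} sets up the
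rigorous problem. In Section \ref{sec:proof} we deduce Theorem \ref{thm} from two propositions, which
are proved in Sections \ref{sec:apriori} and \ref{sec:data}. Appendix \ref{app:reg} records a standard
regularity estimate, and Appendix \ref{app:const} justifies Remark \ref{rem:const}.

\section{Formal approach}\label{sec:formal}

Put $v=u^{1-p}$ and $m=\frac p{p-1}>1$. Since $u^r=v^{-N/2}$, problem \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:v}
v_t=\Delta v-m\frac{|\nabla v|^2}v+(p-1)(v-\theta),\qquad \partial_nv=0,\qquad
\theta=\Big(\frac1{|\Omega|}\int_\Omega v^{-N/2}dx\Big)^{-\gamma}.
\end{equation}
Blowup now means that $v$ reaches zero. The nonlocal term has become a source that does not depend on
$x$, so it disappears from the equation for $\nabla^2v$.

The rest of this section is only a guide to the proof. Suppose that
$v\approx A(t)+\frac12h(t)|x|^2$ with $A\ll h\ll\theta$, and let $I=\theta^{-1/\gamma}$. Expanding
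\eqref{eq:v} at $x=0$ and differentiating the integral, we find
\[
A'\approx-(p-1)\theta,\qquad h'\approx-\frac{2mh^2}A,\qquad
I'\approx\frac{2^{N/2}(p-1)\,\omega}{2|\Omega|}\,\frac{I^{-\gamma}}{A\,h^{N/2}} .
\]
The last two equations have a first integral $I^{1+\gamma}-Dh^{-1-N/2}$, with $D$ as in \eqref{eq:DK}
below. Hence $h/\theta$ behaves like a multiple of $h^{(1-\gamma N/2)/(1+\gamma)}$ as $h\to0$. This is
consistent with $h\ll\theta$ exactly when $\gamma<2/N$. The first two equations then give
$h/\theta\approx2b/|\ln A|$, which is the source of all the logarithms.

\section{Formulation of the problem}\label{sec:form}

\subsection{The equation for the Hessian}
The nonlinearity in \eqref{eq:u} is locally Lipschitz on the positive functions in $C(\bar\Omega)$.
So for smooth $u_0>0$ with $\partial_nu_0=0$, the standard local theory gives a unique classical
solution on a maximal interval $[0,T)$. It is smooth in $x$, and on compact time intervals it depends
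continuously on $u_0$ in $C(\bar\Omega)$. By comparison, $u\ge e^{-t}\min u_0$. Consequently $u$ is
unbounded if $T<\infty$.

Set
\[
g=\frac{|\nabla v|^2}v,\qquad \cP=\partial_t-\Delta+\frac{2m}v\nabla v\cdot\nabla .
\]
For a fixed unit vector $e$, direct differentiation gives
\[
g_{ee}=\frac2v\nabla v\cdot\nabla v_{ee}+\frac2v\Big|\nabla v_e-\frac{v_e}v\nabla v\Big|^2
-\frac gv\,v_{ee}.
\]
At a point where $e$ is an eigenvector of $\nabla^2v$ with eigenvalue $\lambda$, we have
$\nabla v_e=\lambda e$. There, \eqref{eq:v} yields
\begin{equation}\label{eq:hess}
\cP v_{ee}=-\frac{2m}v\Big[\lambda^2+\frac{v_e^2}v(g-2\lambda)-\frac{\lambda g}2\Big]+(p-1)\lambda,
\qquad\text{with}\quad 0\le\frac{v_e^2}v\le g .
\end{equation}

\subsection{Parameters and notation}
Fix $R\in(0,\frac14)$ with $\bar B_{3R}\subset\Omega$, where balls are centred at $0$, and write
$B=B_R$. Fix the exponents
\[
\sigma=\frac1{2(1+\beta)}=\frac{1-\gamma N/2}{2(1+\gamma)}\in\Big(0,\frac12\Big),\qquad
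\alpha=\frac1{4Np},\qquad L=\frac2\alpha,
\]
and the constants
\begin{equation}\label{eq:DK}
D=\frac{2^{N/2}(p-1)(1+\gamma)\,\omega}{4m(1+\frac N2)|\Omega|}
=\frac{2^{N/2}\,b\,(1-\frac{\gamma N}2)\,\omega}{(1+\frac N2)|\Omega|},\qquad
K=D^{\frac\gamma{1+\gamma}} .
\end{equation}
Given a solution and a small number $h_0>0$, define on $[0,T)$
\[
A(t)=\min_{\bar B}v(\cdot,t),\qquad w=\frac vA,\qquad f=v-A,\qquad
I(t)=\frac1{|\Omega|}\int_Bv^{-N/2}dx,
\]
and define $h$ and $\delta$ by
\begin{equation}\label{eq:h}
h'=-\frac{2mh^2}A,\qquad h(0)=h_0,\qquad \delta=h^\sigma .
\end{equation}
Both are positive and decreasing, and $h\le\delta^2\le\delta_0^2$, where $\delta_0=h_0^\sigma$. Since
$1-2\sigma=\gamma(1+\frac N2)/(1+\gamma)$, we have the identity
\begin{equation}\label{eq:id}
\Big(\frac h{K\delta^2\theta}\Big)^{1+1/\gamma}=D^{-1}h^{1+N/2}\,\theta^{-1-1/\gamma}.
\end{equation}
Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on
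$N,p,\gamma,\Omega$. In particular they do not depend on $h_0$, which is always taken small enough.

\section{Proof of the theorem, assuming the technical results}\label{sec:proof}

\subsection{The shrinking set}
\begin{definition}
The solution is \emph{trapped} at time $t$ if the following three conditions hold.
\begin{itemize}
\item[(S1)] $h\,\Id\le\nabla^2v\le h(1+\delta w^\alpha)\Id$ on $\bar B$.
\item[(S2)] $h\le2K\delta^2\theta$.
\item[(S3)] The point $\xi(t)\in\bar B$ at which $v=A$, which is unique by (S1), satisfies
$|\xi(t)|\le R/2$.
\end{itemize}
It is \emph{strictly trapped} if all these inequalities are strict.
\end{definition}

By uniqueness, $\xi$ is continuous. So the set of trapped times is closed in $[0,T)$, and the set of
strictly trapped times is open. For a trapped solution we write
\[
W=1+\frac h{2A}|x-\xi|^2 .
\]

\subsection{The initial data}
Fix $\chi\in C_c^\infty(B_{3R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R}$. For $|y|\le R/4$, take
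$u_0=v_0^{-1/(p-1)}$, where
\begin{equation}\label{eq:data}
v_0(x)=\chi(x)\Big[\frac{h_0^L}2+\frac{h_0}2\Big(1+\frac{\delta_0}2\Big)|x-y|^2+|x-y|^4\Big]+1-\chi(x).
\end{equation}

\begin{proposition}[Initial data]\label{prop:data}
For $h_0$ small and all $|y|\le R/4$, the solution is strictly trapped at $t=0$, with $\xi(0)=y$.
Moreover,
\begin{gather*}
A(0)<h_0^L,\qquad I(0)^{1+\gamma}<Dh_0^{-1-N/2},\qquad \|v_0\|_{C^3(\bar\Omega)}\le C,\\
v_0\ge c\ \text{ on }\bar\Omega\setminus B_{R/2},\qquad \nabla^2v_0\ge c\,\Id\ \text{ on }\partial B .
\end{gather*}
\end{proposition}

The proof is in Section \ref{sec:data}.

\subsection{Control of trapped solutions}
\begin{proposition}[A priori estimates]\label{prop:main}
Let $h_0$ be small and $|y|\le R/4$. Suppose that the solution with data \eqref{eq:data} is trapped on
$[0,t^*]$ for some $t^*\in(0,T)$. Then it is strictly trapped on $[0,t^*]$, and the following hold on
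that interval.
\begin{itemize}
\item[(a)] $A\le h^L$, $\ A'=-(p-1)\theta\,(1+O(\delta^2))$, $\ t^*\le2h_0$, $\ v\le C$ and $\theta\le C$.
\item[(b)] $W\le w\le W(1+2\delta W^{2\alpha})$ on $\bar B$. Hence
$0\le W^{-k}-w^{-k}\le2k\delta W^{2\alpha-k}$ for all $k>0$.
\item[(c)] For $t_1\le t_2$ and $x\in\bar B$,
\[
|f(x,t_2)-f(x,t_1)|\le C\delta(t_1)^2v(x,t_1),\qquad
|\xi(t_2)-\xi(t_1)|^2\le C\delta(t_1)^2\frac{A(t_1)}{h(t_1)} .
\]
\item[(d)] $v\ge c$ on $\bar\Omega\setminus B_{R/2}$.
\item[(e)] For a number $E\in[0,1]$ that depends only on the data,
\[
\Big(\frac h{K\delta^2\theta}\Big)^{1+1/\gamma}=1-E\Big(\frac h{h_0}\Big)^{1+N/2}+O(\delta).
\]
\end{itemize}
\end{proposition}

The proof is in Section \ref{sec:apriori}.

\subsection{Proof of Theorem \ref{thm}}
Fix $h_0$ small enough for both propositions.

\medskip\noindent\emph{Step 1: blowup.}
By continuity, for each $|y|\le R/4$ the solution is trapped on all of $[0,T)$. By (a),
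$T\le2h_0<1$, so $u$ is unbounded. By (d) and the monotonicity of $A$, this forces $A\to0$ as $t\to T$.

We also have $h\to0$. Otherwise $h\ge h_*>0$, and since $|A'|\le C$ we would get
$(\ln h)'=-2mh/A\le ch_*(\ln A)'$. This gives $\ln h\to-\infty$, a contradiction.

\medskip\noindent\emph{Step 2: the blowup point.}
Since $h\ge A^{1/2}$ by (a), it follows from (c) that $\xi(t)$ has a limit $a(y)$ as $t\to T$, and that
\begin{equation}\label{eq:centre}
|a(y)-\xi(t)|\le C\delta\sqrt{A/h}\le CA(t)^{1/4}\qquad(0\le t<T).
\end{equation}
Fix $y_0$, and a time $t$ smaller than the blowup time corresponding to $y_0$. By continuous
dependence and the uniqueness of the minimum point, $A(t)$ and $\xi(t)$ are defined for $y$ near $y_0$
and are continuous in $y$. So \eqref{eq:centre} gives
\[
\limsup_{y\to y_0}|a(y)-a(y_0)|\le CA(t)^{1/4},
\]
where $A$ is that of $y_0$. The right side can be made arbitrarily small, so $a$ is continuous.

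At $t=0$, \eqref{eq:centre} gives $|y-a(y)|\le R/4$. By Brouwer's theorem, the map $y\mapsto y-a(y)$
has a fixed point in $\bar B_{R/4}$. We choose this $y$, so that $a(y)=0$. In the remaining steps
$t\to T$, and constants may depend on the chosen solution.

\medskip\noindent\emph{Step 3: proof of $(i)$.}
Since $h^{1+N/2}\le\delta$, (e) gives
\[
\theta=\frac h{K\delta^2}(1+O(\delta))=K^{-1}\delta^{2\beta}(1+O(\delta)).
\]
Let $\ell=\ln(1/A)$. By (a) and \eqref{eq:h}, we have $\ell'=(p-1)\theta(1+O(\delta^2))/A$ and
$(\delta^{-2})'=4m\sigma\delta^{-2}h/A$. As $\frac{p-1}{4m\sigma}=2b$, we obtain
\[
\frac{d\ell}{d(\delta^{-2})}=\frac{2b}K(1+O(\delta)),\qquad\text{and hence}\qquad
\delta^2=\frac{2b}{K\ell}\big(1+O(\ell^{-1/2})\big).
\]
By \eqref{eq:DK}, $(2b)^\beta K^{-1-\beta}=\big((2b)^{1+N/2}/D\big)^{\gamma/(1-\gamma N/2)}=\theta_\infty$.
Therefore $\theta=\theta_\infty\ell^{-\beta}(1+O(\ell^{-1/2}))$.

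Write $\tau=T-t$ and $s=|\ln\tau|$. Using (a) again,
\[
\tau=\frac1{(p-1)\theta_\infty}\int_0^{A}|\ln q|^\beta\big(1+O(|\ln q|^{-1/2})\big)\,dq
=\frac{A\,\ell^\beta}{(p-1)\theta_\infty}\big(1+O(\ell^{-1/2})\big).
\]
So $\ell=s+O(\ln s)$ and $\delta=O(s^{-1/2})$. Up to factors $1+O(s^{-1/2})$, we have found
\begin{equation}\label{eq:rates}
\theta\simeq\theta_\infty s^{-\beta},\qquad A\simeq(p-1)\theta_\infty\,\tau s^{-\beta},\qquad
h\simeq2b\,\theta_\infty s^{-1-\beta}.
\end{equation}
This proves $(i)$.

\medskip\noindent\emph{Step 4: proof of $(ii)$.}
Let $k=\frac1{p-1}$, so that $k\ge2\alpha$, and let $G(z)=(1+|z|^2)^{-k}$. By (b), on $B$,
\[
A^ku=w^{-k}=G\big(\sqrt{h/2A}\,(x-\xi)\big)+O(\delta).
\]
By \eqref{eq:centre} and \eqref{eq:rates},
\[
\sqrt{h/2A}\;|\xi|=O(s^{-1/2}),\qquad \frac h{2A}\simeq\frac b{(p-1)\tau s}.
\]
Since $(1+|z|)|\nabla G(z)|$ is bounded, it follows that
\[
A^ku=(p-1)^k\varphi_0\big(x/\sqrt{\tau s}\big)+O(s^{-1/2})\quad\text{uniformly on }B .
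\]
Inserting the value of $A$ from \eqref{eq:rates} gives $(ii)$ on $B$. On $\Omega\setminus B$, both terms
in $(ii)$ are $O((\tau s)^k)$, by (d). For $t$ away from $T$ the estimate is trivial, because $T<1$.

\medskip\noindent\emph{Step 5: proof of $(iii)$.}
By (c), and since $A\to0$, the function $v(\cdot,t)$ converges uniformly on $\bar B$ to a continuous
function $v^*$, with
\begin{equation}\label{eq:final}
|v^*(x)-f(x,t)|\le C\delta^2\big(f(x,t)+A\big).
\end{equation}
For $t$ near $T$, this and (b) give $v^*\ge\frac12f-A\ge\frac h4|x-\xi|^2-A$. Since $\xi\to0$ and
$A/h\to0$, we see that $v^*(x)>0$ for $x\ne0$. Together with (d), this shows that $u$ is bounded outside
each neighbourhood of $0$. As $u(\xi(t),t)\to\infty$, the origin is the only blowup point. By Lemma
\ref{lem:reg}, $u(\cdot,t)$ converges in $C^2_{\rm loc}(\Omega\setminus\{0\})$, and the limit is
$u^*=(v^*)^{-k}$ in $B\setminus\{0\}$.

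Given a small $x\neq0$, choose $t$ near $T$ with $\tau s=|x|^2$. At this time, \eqref{eq:rates} and
\eqref{eq:centre} show that $h|x|^2$ is comparable to $A$ and that $|\xi|\le C\delta|x|$. So (b) and
\eqref{eq:final} give
\[
v^*(x)=\tfrac12h|x|^2(1+O(\delta))=b\,\theta_\infty|x|^2s^{-1-\beta}\big(1+O(s^{-1/2})\big).
\]
Since $s=2|\ln|x||+\ln s$, this is $(iii)$. \qed

\section{A priori estimates}\label{sec:apriori}

Here we prove Proposition \ref{prop:main}. All times belong to $[0,t^*]$. We use the notation
\[
\zeta=\delta w^\alpha,\qquad \rho=1-\frac1w ,
\]
and note that $0\le\rho<1$, $\zeta\ge\delta$ and $1+\zeta\le2w^\alpha$ on $\bar B$.

\subsection{Consequences of convexity: proof of (a) and (b)}
The minimum at $\xi$ is interior and nondegenerate. So $\xi$ is $C^1$ by the implicit function theorem,
and
\begin{equation}\label{eq:A}
A'=v_t(\xi,t)=\Delta v(\xi,t)+(p-1)(A-\theta),\qquad 0\le\Delta v(\xi,t)\le2Nh .
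\end{equation}
Whenever $A\le h$, (S2) gives $A'=-(p-1)\theta(1+O(\delta^2))$, and then
\[
\big(\ln(A/h^L)\big)'=\frac{A'+2mLh}A<0 .
\]
Since $A(0)<h_0^L$, the inequality $A<h^L$ persists. In particular $-A'\ge h\ge A^{1/2}$, so
$t^*\le2A(0)^{1/2}\le2h_0$. Now $u\ge e^{-t}\min u_0$ gives $v\le C$, and hence $\theta\le C$. This
proves (a).

Let $x\in\bar B$. By convexity, $v\le v(x)$ on the segment from $\xi$ to $x$. Hence
$h\,\Id\le\nabla^2v\le h(1+\zeta(x))\Id$ on that segment. Integrating along it, we get
\[
\tfrac12h|x-\xi|^2\le f\le\tfrac12h(1+\zeta)|x-\xi|^2,\qquad |\nabla v|\le h(1+\zeta)|x-\xi| .
\]
The first pair of inequalities gives $W\le w\le(1+\zeta)W\le2w^{1/2}W$. Thus $w\le4W^2$ and
$\zeta\le2\delta W^{2\alpha}$. This proves (b), the second assertion following from
$(1+z)^{-k}\ge1-kz$ for $z\ge0$.

The gradient bound gives $|\nabla v|^2\le2h(1+\zeta)^2f$, that is,
\begin{equation}\label{eq:g}
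g\le2h(1+\zeta)^2\rho\le8hw^{2\alpha}\rho .
\end{equation}
We also have $0\le\Delta v\le2Nhw^\alpha$ and $v\le Cv^\alpha=CA^\alpha w^\alpha\le Chw^\alpha$.
Therefore \eqref{eq:v} yields
\begin{equation}\label{eq:vt}
|v_t+(p-1)\theta|\le Chw^{2\alpha}\quad\text{on }\bar B .
\end{equation}

\subsection{Variation in time: proof of (c) and of strict (S3)}
By (S2) and (a), $h\le C\delta^2|A'|$. Since $f_t=v_t-v_t(\xi,t)$, it follows from \eqref{eq:vt} that
\[
|f_t|\le Chw^{2\alpha}\le C\delta^2v^{2\alpha}A^{-2\alpha}|A'| .
\]
Fix $x\in\bar B$ and let $V=\max_{[t_1,t_2]}v(x,\cdot)$, so that $V\ge A(t_1)$. Both $A$ and $\delta$
decrease, and $2\alpha<1$. So for $t\in[t_1,t_2]$,
\[
|f(x,t)-f(x,t_1)|\le C\delta(t_1)^2V^{2\alpha}A(t_1)^{1-2\alpha}\le C\delta(t_1)^2V .
\]
This implies $V\le v(x,t_1)+C\delta_0^2V$, so $V\le2v(x,t_1)$. The first estimate in (c) follows.

Apply it at $x=\xi(t_2)$, where $f(x,t_2)=0$. We get $f(x,t_1)\le C\delta(t_1)^2(f(x,t_1)+A(t_1))$, and
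therefore
\[
\tfrac12h(t_1)|\xi(t_2)-\xi(t_1)|^2\le f(x,t_1)\le C\delta(t_1)^2A(t_1).
\]
This is the second estimate. With $t_1=0$ it gives $|\xi(t)-y|^2\le Ch_0$, so (S3) is strict.

\subsection{The regular region: proof of (d) and of strict (S1) on $\partial B$}
On $\partial B_{R/2}$, (c) and Proposition \ref{prop:data} give $v\ge f\ge v_0-A(0)-C\delta_0^2\ge c$.
In $\Omega\setminus\bar B_{R/2}$ we have $v_0\ge c$ and
\[
\Big(\partial_t-\Delta+\frac mv\nabla v\cdot\nabla\Big)v=(p-1)(v-\theta)\ge-C,
\]
with $\partial_nv=0$ on $\partial\Omega$. The maximum principle gives $v\ge c-Ct$ there. Since
$t\le2h_0$, this proves (d).

Thus $c\le u\le C$ in the annulus $\{R/2<|x|<2R\}$. By Lemma \ref{lem:reg},
$|\nabla^2v-\nabla^2v_0|\le Ct^{1/4}$ on $\partial B$, and so
\[
c\,\Id\le\nabla^2v\le C\,\Id\quad\text{on }\partial B .
\]
On the other hand $h\le h_0$, and on $\partial B$ we have
$h\delta w^\alpha\ge ch^{3/2}A^{-\alpha}\ge ch_0^{-1/2}$, because $A^\alpha\le h^2$. Hence (S1) is
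strict on $\partial B$.

\subsection{The nonlocal term: proof of (e) and of strict (S2)}
On the ball $\{W\le2\}\subset B$ we have $w\le16$, so $I\ge ch^{-N/2}\ge c/\delta$. With (d), this gives
\begin{equation}\label{eq:thetaI}
\theta^{-1/\gamma}=I+O(1)=I\,(1+O(\delta)).
\end{equation}
By \eqref{eq:vt}, (S2) and (b),
\[
-\int_Bw^{-\frac N2-1}v_t\,dx
=(p-1)\theta\int_B\Big[W^{-\frac N2-1}+O\big(\delta W^{2\alpha-\frac N2-1}\big)\Big]dx .
\]
We substitute $z=\sqrt{h/2A}\,(x-\xi)$, so that $W=1+|z|^2$. The error term is integrable on $\R^N$,
since $2\alpha<1$. For the main term,
\[
\int_{\R^N}(1+|z|^2)^{-\frac N2-1}dz=\frac\omega N,
\]
and the points $x\notin B$ contribute only $O(A/h)=O(\delta)$ to this integral, by (S3). Hence
\[
I'=-\frac{N}{2|\Omega|}A^{-\frac N2-1}\int_Bw^{-\frac N2-1}v_t\,dx
=\frac{2^{N/2}(p-1)\,\omega}{2|\Omega|}\,\frac\theta{A\,h^{N/2}}\,(1+O(\delta)).
\]
By \eqref{eq:h}, $(h^{-1-N/2})'=2m(1+\frac N2)/(Ah^{N/2})$. So \eqref{eq:thetaI} and \eqref{eq:DK} give
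\[
(I^{1+\gamma})'=D\,(h^{-1-N/2})'\,(1+O(h^\sigma)).
\]
Integrating from $0$ to $t$, we obtain
\[
D^{-1}h^{1+N/2}I^{1+\gamma}=1-E\,(h/h_0)^{1+N/2}+O(\delta),\qquad
E=1-D^{-1}h_0^{1+N/2}I(0)^{1+\gamma}.
\]
Here $E\in[0,1]$ by Proposition \ref{prop:data}. With \eqref{eq:thetaI} and \eqref{eq:id}, this is (e).
In particular $h\le(1+C\delta)K\delta^2\theta$, so (S2) is strict.

\subsection{The Hessian: proof of strict (S1) in $B$}
We know that (S1) is strict at $t=0$ and on $\partial B$. Suppose that it is not strict at some point of
$B\times(0,t^*]$. At that point $\nabla^2v$ has a unit eigenvector $e$ whose eigenvalue $\lambda$ is
either $h$ or $\Lambda:=h(1+\zeta)$.

Keep $e$ fixed. The function $\Phi=v_{ee}-h$ in the first case, or $\Phi=\Lambda-v_{ee}$ in the second,
is nonnegative on $B\times[0,t^*]$ and vanishes at that point. So $\cP\Phi\le0$ there. We show that in
both cases $\cP\Phi>0$.

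\medskip\noindent\emph{Case 1: $\lambda=h$.}
The bracket in \eqref{eq:hess} is at most $h^2+g(g-2h)_+$. By \eqref{eq:g},
$(g-2h)_+\le2h\zeta(2+\zeta)\le6\delta hw^{2\alpha}$. As $4\alpha\le1$, we get
\[
g(g-2h)_+\le48\,\delta h^2\rho\,w^{4\alpha}\le h^2\rho w=h^2(w-1).
\]
So the bracket is at most $h^2w$, and
\[
\cP v_{ee}\ge-\frac{2mh^2}A+(p-1)h>h'=\cP h .
\]

\medskip\noindent\emph{Case 2: $\lambda=\Lambda$.}
The bracket in \eqref{eq:hess} is at least $\Lambda^2-\frac52\Lambda g$. Using \eqref{eq:g}, and then
$1/w=1-\rho$ and $(1+\zeta)^3\le8w$, we find
\begin{equation}\label{eq:up1}
\begin{aligned}
\frac A{h^2}\cP v_{ee}
&\le-\frac{2m(1+\zeta)^2}w+\frac{10m(1+\zeta)^3\rho}w+(p-1)(1+\zeta)\frac Ah\\
&\le-2m-4m\zeta+C(1+\zeta)\Big(\rho+\frac Ah\Big).
\end{aligned}
\end{equation}
We now compute $\cP\Lambda$. By \eqref{eq:v}, $\cP v=mg+(p-1)(v-\theta)$. With \eqref{eq:A}, this gives
\[
\frac{\cP w}w=\frac{\cP v}v-\frac{A'}A=\frac{mg}v+\frac{(p-1)\theta\rho-\Delta v(\xi,t)}A
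\ge\frac{(p-1)\theta\rho-2Nh}A .
\]
By concavity, $\cP(w^\alpha)\ge\alpha w^{\alpha-1}\cP w$. Since $\Lambda=h+h^{1+\sigma}w^\alpha$, we
deduce from \eqref{eq:h} that
\begin{equation}\label{eq:up2}
\frac A{h^2}\cP\Lambda\ge-2m-2m(1+\sigma)\zeta+\alpha\zeta\Big((p-1)\frac\theta h\rho-2N\Big).
\end{equation}
Subtract \eqref{eq:up1} from \eqref{eq:up2} and divide by $\zeta$. Using $1+\zeta\le2\zeta/\delta$ and
(S2), we arrive at
\[
\frac A{h^2\zeta}\cP\Phi\ge\Big[2m(1-\sigma)-2N\alpha-\frac{CA}{\delta h}\Big]
+\rho\Big[\frac{\alpha(p-1)}{2K\delta^2}-\frac C\delta\Big].
\]
The first bracket is positive, because $2m(1-\sigma)>1$, $2N\alpha<\frac12$ and $A/(\delta h)\le h_0$.
The second is positive because $\delta\le\delta_0$ is small.

\medskip
Both cases are impossible, so (S1) is strict. Proposition \ref{prop:main} is proved. \qed

\section{Verification of the initial data}\label{sec:data}

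We prove Proposition \ref{prop:data}. From \eqref{eq:data} we read off that $\xi(0)=y$, that
$A(0)=h_0^L/2$, that $\|v_0\|_{C^3}\le C$, and that $v_0\ge(R/4)^4$ outside $B_{R/2}$. In particular
(S3) is strict.

On $\bar B$, the eigenvalues of $\nabla^2v_0$ lie between
\[
h_0(1+\tfrac12\delta_0)+4|x-y|^2\qquad\text{and}\qquad h_0(1+\tfrac12\delta_0)+12|x-y|^2 .
\]
This gives the strict lower bound in (S1), and the lower bound on $\partial B$. Next,
$w>h_0^{1-L}|x-y|^2$ and $|x-y|\le1$, so
\[
\tfrac12h_0\delta_0w^\alpha>\tfrac12h_0^{\frac32+\alpha-2}|x-y|^{2\alpha}
\ge\tfrac12h_0^{-1/4}|x-y|^2\ge12|x-y|^2 .
\]
Since also $w^\alpha\ge1$, the strict upper bound in (S1) follows.

Finally,
\[
\int_\Omega v_0^{-N/2}dx\le C+C\int_B\big(h_0^L+h_0|x-y|^2\big)^{-N/2}dx\le Ch_0^{-N/2}|\ln h_0| .
\]
Because $\gamma<2/N$, we have $(1+\gamma)\frac N2<1+\frac N2$. So both $I(0)^{1+\gamma}$ and
$\theta(0)^{-1-1/\gamma}$ are $o(h_0^{-1-N/2})$ as $h_0\to0$, uniformly in $y$. This gives the bound on
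$I(0)$. By \eqref{eq:id}, it also shows that (S2) is strict. \qed

\appendix

\section{A parabolic estimate}\label{app:reg}

\begin{lemma}\label{lem:reg}
Let $U'\Subset U\subset\Omega$ be open sets and let $t^*\le1$. Let $u$ be a solution of \eqref{eq:u} such
that $M^{-1}\le u\le M$ on $U\times[0,t^*]$, $\theta\le M$ on $[0,t^*]$, and $\|u_0\|_{C^3(U)}\le M$.
Then, for $j=0,1,2$ and $t,t'\in[0,t^*]$,
\[
\|\nabla^ju(t)-\nabla^ju(t')\|_{L^\infty(U')}\le C(M,p,U,U')\,|t-t'|^{1/4}.
\]
\end{lemma}

\begin{proof}
We use the following consequence of the interior $W^{2,1}_q$ estimate and the parabolic Sobolev embedding
\cite[Chapters II and IV]{LSU}. If $z$ and $(\partial_t-\Delta)z$ are bounded on $U\times(-1,t^*]$, then
$z$ and $\nabla z$ are bounded in the H\"older space $C^{1/2,1/4}(U''\times[0,t^*])$ for every
$U''\Subset U$. The bound depends only on the two sup norms and on $U,U''$.

Apply this to $z=u-u_0$, extended by $0$ for $t<0$. For $t>0$ we have
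$(\partial_t-\Delta)z=\Delta u_0-u+\theta u^p$, which is bounded. Thus $\nabla u$ is locally bounded, and
so is the spatial gradient of this right side. Applying the same fact to each $\partial_iz$ on a smaller
set completes the proof.
\end{proof}

\section{The value of the constant}\label{app:const}

This appendix is not used in the proof of Theorem \ref{thm}. The constant printed in \cite{DGKZ} equals
$\omega^{\gamma/(1-\gamma N/2)}\theta_\infty$. When $\omega>1$, it is excluded by the following lemma.

\begin{lemma}
If a nonnegative solution of \eqref{eq:u} satisfies $(i)$ and $(ii)$ of Theorem \ref{thm} with a constant
$\Theta>0$ in place of $\theta_\infty$, then $\Theta\le\theta_\infty$.
\end{lemma}

\begin{proof}
Fix $Z\ge1$ and put $b_Z=b+(p-1)Z^{-2}$. For small $x\ne0$, define $t_1$ near $T$ by
$|x|^2=Z^2\tau_1s_1$, where $\tau_1=T-t_1$ and $s_1=|\ln\tau_1|$. The ball of centre $x$ and radius
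$\tau_1^{1/2}s_1^{1/4}$ is small compared with $|x|$. On this ball, $(ii)$ gives, as $x\to0$,
\[
u(\cdot,t_1)\ge(1-o(1))\mu(x),\qquad
\mu(x)=\big[\Theta\,b_Z|x|^2(2|\ln|x||)^{-1-\beta}\big]^{-\frac1{p-1}} .
\]
The radius is large compared with $\sqrt{T-t_1}$, and $e^tu$ is a nonnegative supersolution of the heat
equation. Comparison with the Dirichlet heat flow in the ball gives $u(x,t)\ge(1-o(1))\mu(x)$ for all
$t\in[t_1,T)$.

Let $\tau=T-t$ and $s=|\ln\tau|$. We integrate $u^r$ over $Z\sqrt{\tau s}\le|x|\le\varepsilon$ and use
$1+(1+\beta)\frac N2=\beta/\gamma$. Letting $t\to T$ and then $\varepsilon\to0$, we obtain from $(i)$
\[
|\Omega|\,\Theta^{-1/\gamma}=\lim_{t\to T}s^{-\beta/\gamma}\int_\Omega u^r\,dx
\ge\frac{\omega\gamma}{2\beta}\,(\Theta b_Z)^{-N/2}.
\]
As $Z\to\infty$, this becomes
$\Theta^{1/\gamma-N/2}\le2b^{N/2}|\Omega|\beta/(\gamma\omega)=\theta_\infty^{1/\gamma-N/2}$.
\end{proof}

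\end{document}
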